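# Steady-state photoluminescence and nanoscopy of any number of non-identical emitters with dipole-dipole coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the photoluminescence excitation spectrum of a cluster of coupled two-level emitters, known as a function of laser frequency and power, determines the cluster. We first obtain the power-broadened line and its leading correction in closed form, for any number $N$ of emitters with distinct Rabi frequencies and for arbitrary couplings and geometry. Each emitter contributes one pole in the squared detuning, and each pair contributes two more. For in-phase excitation and two standard detectors, this gives explicit formulas for $N$ and for all transition frequencies, decay rates, dipole-dipole couplings and collective damping rates. The formulas hold under explicit generic conditions and need no calibration of the detector. For given $N$, it suffices to know $(N+1)^2+1$ intensity values, which is optimal to within one. For collinear dipoles separated by less than 0.9 wavelengths, the three-dimensional arrangement follows up to the symmetries of the interaction. All results are analytical and concern exact data.

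## I. Introduction

Emitters separated by less than a wavelength exchange excitations and decay together. Their super- and subradiant states [1–3] depend sharply on the interparticle distances, so the emitted light carries information about structure far below the diffraction limit.

The simplest way to collect this information is to record the photoluminescence excitation (PLE) spectrum, that is, the steady emission intensity against the frequency of a cw laser. Coupled pairs of molecules have been identified in this way [4–6]. Trebbia *et al.* [5] found, however, that several placements of the molecules reproduced their spectra. They located the emitters by additional imaging with a structured beam.

Most theory concerns two emitters. The steady state of an identical pair is known exactly [7]. For a non-identical pair there are approximate solutions for weak coupling [8] and for a dominant one-excitation splitting [9], and Ref. [9] also estimates the distance as a single unknown. Chang *et al.* [10] proposed to label two atoms by different Rabi frequencies and to read their separation from the spectrally resolved fluorescence. This idea was extended to unknown orientation [11] and to more atoms [12]. General identification methods for spin networks use richer data, such as time-dependent control of spins with distinct gyromagnetic ratios [13] or many local observables of a steady state [14].

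Our starting point is the work of Lozing, Smirnova, Roerich and Gladush [15]. They derived the master equation for two emitters with different frequencies and moments and computed its PLE spectra numerically. They also proposed to characterize the pair through the motion of the peaks under rotation of the laser polarization. Whether PLE data determine the emitters uniquely was left unanswered.

We answer this question constructively, for any number of emitters. As in Refs. [10,12], distinct Rabi frequencies serve as labels. Here, however, the only measured quantity is the mean signal of one detector, with no spectral, temporal or spatial resolution and no rotation of the polarization. The key finding is that the correlation between the dressed populations of two emitters has poles that belong to that pair alone, with residues independent of all other emitters. To our knowledge, neither this solution nor the resulting inversion has been given before, even for $N=2$.

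Section II sets out the model. Section III solves the equations for the correlations, and Sec. IV gives the spectrum. Section V recovers the cluster from the spectrum.

## II. Basic equations and statement of the problem

### A. Master equation for $N$ emitters

In the frame rotating at the laser frequency $\omega_L$, and with $\hbar=1$, the master equation is [2,3]

$$
\dot\rho=-i[H,\rho]+\sum_{i,j}\gamma_{ij}\left(2\sigma_j^-\rho\,\sigma_i^+-\{\sigma_i^+\sigma_j^-,\rho\}\right),\tag{1}
$$

$$
H=\sum_i(\Delta+\delta_i)\sigma_i^+\sigma_i^--\sum_{i\ne j}\Omega_{ij}\sigma_i^+\sigma_j^-+\frac{\varepsilon}{2}\sum_i g_i\left(e^{i\phi_i}\sigma_i^++\text{H.c.}\right).\tag{2}
$$

Here $\Delta=\omega_0-\omega_L$ and $\delta_i=\omega_i-\omega_0$, where $\omega_0$ is a chosen reference frequency. The known amplitude $\varepsilon$ is the square root of the laser power, and $\varepsilon g_i>0$ is the Rabi frequency of emitter $i$.

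The matrices $\Omega_{ij}$ and $\gamma_{ij}$ are real and symmetric. We write $\gamma_i=\gamma_{ii}$ and take the matrix $\gamma$ to be positive definite, as it is for distinct positions in free space. We assume that $N\ge2$ and that the $g_i$ are distinct. For $N=2$, Eq. (1) is the equation solved numerically in Ref. [15].

We absorb the phases $\phi_i$ into $\sigma_i^\pm$ and define real numbers $p_{ij},q_{ij}$ by

$$
p_{ij}+iq_{ij}=(\gamma_{ij}-i\Omega_{ij})\,e^{i(\phi_j-\phi_i)},\qquad \Omega_{ii}=0.\tag{3}
$$

The mean of a Hermitian operator $O$ then obeys $d\langle O\rangle/dt=\langle\mathcal LO\rangle$, with

$$
\mathcal LO=i\left[H|_{\Omega=0},O\right]+\sum_{i,j}\left\{(p_{ij}+iq_{ij})[\sigma_i^+,O]\sigma_j^-+\text{H.c.}\right\}.\tag{4}
$$

The steady state is unique. We use two standard facts [16]: the support of a stationary state is invariant under the jump operators, and non-uniqueness implies two stationary states with orthogonal supports. Since $\gamma>0$, the jump operators span all $\sigma_i^-$. Every stationary support therefore contains the ground state, and no two are orthogonal.

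By Cramer's rule, the steady state is a rational function of $\Delta$ and $\varepsilon$.

### B. Excitation and detection

The detected intensity is

$$
I(\Delta,\varepsilon)=\sum_{i,j}M_{ij}\langle\sigma_i^+\sigma_j^-\rangle,\tag{5}
$$

where the Hermitian matrix $M$ describes the detector. Two cases are of particular interest:

$$
\text{(T)}\quad M_{ij}=\eta\,\gamma_{ij}e^{i(\phi_j-\phi_i)},\qquad\qquad\text{(D)}\quad M_{ij}=\eta\,g_ig_j.\tag{6}
$$

The factor $\eta>0$ is unknown. Case (T) is the total emission, or equivalently the absorbed power. Case (D) includes the directional detector of Ref. [15], taken with a common wave number, when the beam and the line of sight are both perpendicular to the pair.

We call the excitation *in-phase* if all $\phi_i$ are equal. For collinear dipoles, this holds for any cluster between adjacent nodes of a standing wave. It also holds for a planar cluster at normal incidence of a running wave.

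The problem is to find the cluster from the values of $I$ in an open window of the $(\Delta,\varepsilon)$ plane. Since $I$ is rational, these values determine it everywhere. The limits and complex detunings used below are therefore mathematical devices, and the model needs to be accurate only inside the window.

The power dependence is essential. For in-phase excitation, put $J_{ii}=\delta_i$ and $J_{ij}=-\Omega_{ij}$. In a weak field the emitters respond as linear oscillators:

$$
\lim_{\varepsilon\to0}\frac{4I}{\varepsilon^2}=v^\dagger Mv,\qquad v=(\Delta+J-i\gamma)^{-1}g.\tag{7}
$$

For both detectors (6), this is unchanged by $(J,\gamma,g)\to(\mathcal OJ\mathcal O^T,\mathcal O\gamma\mathcal O^T,\mathcal Og)$ with real orthogonal $\mathcal O$. A continuous family of master equations thus shares one weak-field spectrum.

## III. Equations for dressed emitters and their correlations

### A. Dressed operators

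We set $\Delta=\varepsilon x$ and expand in $1/\varepsilon$ at fixed real $x$, using the dressed-atom basis [17]. Let $X_i,Y_i,Z_i$ be the Pauli operators, with $\sigma_i^\pm=(X_i\pm iY_i)/2$, and put $y=x^2$. For each emitter, omitting its index, define

$$
\begin{gathered}
G=g^2,\qquad W=\sqrt{y+G},\qquad R=2y+G,\qquad c=\frac xW,\qquad s=\frac gW,\\
u=\frac GR,\qquad m=-\frac{2xW}{R},\qquad b=sm=-\frac{2xg}{R},\qquad\Gamma=\frac{\gamma R}{W^2}.
\end{gathered}\tag{8}
$$

These satisfy $1+cm=u$, $c+m=-cu$ and $1-m^2=u^2$. The dressed operators are

$$
\xi=cX-sZ,\qquad\tau=sX+cZ,\qquad t=\tau-m.\tag{9}
$$

The triple $(\xi,Y,\tau)$ obeys the Pauli algebra, and $X=b+c\xi+st$, $Z=cm+ct-s\xi$.

The one-emitter terms of Eq. (4) act as follows:

$$
\begin{aligned}
t&\mapsto-\Gamma t+\gamma sc\,\xi-\delta sY,\\
\xi&\mapsto-\varepsilon WY+\gamma s(2+c\tau)-\gamma(1+s^2)\xi-\delta cY,\\
Y&\mapsto\varepsilon W\xi-\gamma Y+\delta X.
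\end{aligned}\tag{10}
$$

For $i\ne j$, the $(i,j)$ term replaces a factor $A_iB_j$ by the Hermitian part of

$$
(p_{ij}+iq_{ij})\,[\sigma^+,A]_i\,(2B\sigma^-)_j.
$$

The required products are:

| $A$ | $[\sigma^+,A]$ | $2A\sigma^-$ |
|---|---|---|
| $1$ | $0$ | $X-iY$ |
| $t$ | $-\xi-icY$ | $su^2-u\xi-bt-icuY$ |
| $\xi$ | $\tau+isY$ | $t-cu-isY$ |
| $Y$ | $iZ$ | $-i(1+Z)$ |

Write $\mathcal L=\varepsilon\mathcal L_0+\mathcal L_1$. At fixed $x$ the steady state is rational and bounded in $\varepsilon$. It therefore has a convergent expansion at infinity, $\langle O\rangle=\sum_{n\ge0}\varepsilon^{-n}\langle O\rangle_n$. Stationarity gives

$$
\langle\mathcal L_0O\rangle_0=0,\qquad\langle\mathcal L_0O\rangle_{n+1}=-\langle\mathcal L_1O\rangle_n.\tag{11}
$$

A *monomial* is a non-empty product of operators $t_i,\xi_i,Y_i$ with at most one factor per emitter. We call it *longitudinal* if all its factors are $t$'s, and *transverse* otherwise.

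The operator $\mathcal L_0$ annihilates longitudinal monomials. On transverse ones it preserves the set of emitters involved and has eigenvalues $i(\pm W_j\pm W_k\pm\cdots)$. The $W_j(x)$ have different branch points, so none of these algebraic functions vanishes identically. We exclude their finitely many real zeros, after which $\mathcal L_0$ is invertible on the transverse monomials.

All transverse means then vanish at order zero. For $O=\prod_{i\in S}t_i$, Eq. (10) and the table give

$$
\mathcal L_1O=-\Big(\sum_{i\in S}\Gamma_i\Big)O+\text{transverse terms},
$$

so $\langle O\rangle_0=0$ as well. The zeroth-order state is thus a product state with $\langle\tau_i\rangle_0=m_i$.

### B. Transverse correlations

Each term of $\mathcal L_1$ acts on at most two emitters. In a monomial involving three or more, it leaves a factor of zero mean untouched. By Eq. (11), transverse monomials on three or more emitters therefore have zero mean at first order. The hierarchy closes at this order without any decoupling assumption.

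Introduce the mean fields

$$
P_i=\sum_{k\ne i}p_{ik}b_k,\qquad Q_i=\sum_{k\ne i}q_{ik}b_k,\qquad\zeta_i=c_iQ_i-s_i\delta_i.
$$

Taking $O=Y_i$, $\xi_i$, $Y_it_j$ and $\xi_it_j$ in Eq. (11) gives

$$
\begin{aligned}
W_i\langle\xi_i\rangle_1&=m_i\zeta_i,& W_i\langle Y_i\rangle_1&=\gamma_is_i(1+u_i)+m_iP_i,\\
W_i\langle\xi_it_j\rangle_1&=q_{ij}c_im_is_ju_j^2,& W_i\langle Y_it_j\rangle_1&=p_{ij}m_is_ju_j^2.
\end{aligned}\tag{12}
$$

The four monomials with two transverse factors give

$$
\begin{aligned}
W_i\langle Y_i\xi_j\rangle_1+W_j\langle\xi_iY_j\rangle_1&=-p_{ij}m_iu_jc_j-p_{ji}m_ju_ic_i,\\
W_j\langle Y_i\xi_j\rangle_1+W_i\langle\xi_iY_j\rangle_1&=-p_{ij}m_iu_jc_i-p_{ji}m_ju_ic_j,\\
W_i\langle Y_iY_j\rangle_1-W_j\langle\xi_i\xi_j\rangle_1&=q_{ij}m_iu_j+q_{ji}m_ju_ic_ic_j,\\
W_j\langle Y_iY_j\rangle_1-W_i\langle\xi_i\xi_j\rangle_1&=q_{ij}m_iu_jc_ic_j+q_{ji}m_ju_i.
\end{aligned}\tag{13}
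$$

For a given pair, write $G_\pm=G_i\pm G_j$ and

$$
\nu_{ij}=\frac{2x}{R_iR_j},\qquad\bar q_{ij}=\frac{q_{ji}G_i-q_{ij}G_j}{G_-},\qquad w_{ij}=p_{ij}q_{ji}-q_{ij}p_{ji}.
$$

Since $m_iu_j=-\nu_{ij}W_iG_j$, substitution verifies that the solution of Eqs. (13) is

$$
\begin{aligned}
\langle Y_i\xi_j\rangle_1&=\nu_{ij}p_{ij}G_jc_j,\\
\langle Y_iY_j\rangle_1&=\nu_{ij}G_i(\bar q_{ij}-q_{ji}),\\
\langle\xi_i\xi_j\rangle_1&=\nu_{ij}\,\frac{yG_iq_{ji}+G_jW_i^2\bar q_{ij}}{W_iW_j}.
\end{aligned}\tag{14}
$$

The last two expressions are symmetric in $i,j$.

The longitudinal equations contain the Hermitian operators $V_{ij},V'_{ij}$ defined by $V_{ij}+iV'_{ij}=(p_{ij}+iq_{ij})(\xi_i+ic_iY_i)$. Equations (12) and (14) give

$$
\begin{gathered}
\langle V_{ij}t_j\rangle_1=0,\qquad\langle V_{ij}\xi_j\rangle_1=\nu_{ij}G_ip_{ij}\bar q_{ij}\frac{W_j}{W_i},\\
\langle V'_{ij}Y_j\rangle_1=\nu_{ij}G_ic_i\,(p_{ij}\bar q_{ij}-w_{ij}).
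\end{gathered}\tag{15}
$$

### C. Dressed populations

For longitudinal $O$, Eq. (11) requires $\langle\mathcal L_1O\rangle_1=0$. For $O=t_i$, the $(i,j)$ term is $-V_{ij}X_j-V'_{ij}Y_j$. Hence

$$
\begin{aligned}
\Gamma_i\langle t_i\rangle_1&=(\gamma_is_ic_i-P_i)\langle\xi_i\rangle_1+\zeta_i\langle Y_i\rangle_1-\sum_{j\ne i}\langle c_jV_{ij}\xi_j+V'_{ij}Y_j\rangle_1\\
&=\frac{2\gamma_is_iu_i\zeta_i}{W_i}-c_iG_i\sum_{j\ne i}\nu_{ij}(2p_{ij}\bar q_{ij}-w_{ij}).
\end{aligned}\tag{16}
$$

For $O=t_it_j$, a third emitter $k$ acting on $t_i$ contributes only $-b_k\langle V_{ik}t_j\rangle_1$, because the three-emitter transverse means vanish. The sum over $k$ may include $k=j$, by the first of Eqs. (15). We obtain $(\Gamma_i+\Gamma_j)\langle t_it_j\rangle_1=E_{ij}+E_{ji}$, where

$$
\begin{aligned}
E_{ij}={}&\Big[(\gamma_is_ic_i-P_i)\langle\xi_it_j\rangle_1+\zeta_i\langle Y_it_j\rangle_1-s_ju_j^2\langle V_{ij}\rangle_1\Big]\\
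&+u_j\langle V_{ij}\xi_j-c_jV'_{ij}Y_j\rangle_1.
\end{aligned}\tag{17}
$$

On inserting Eq. (12), the terms with $P_i$ and $\zeta_i$ cancel, and the square bracket becomes $-\gamma_iq_{ij}s_i^3m_is_ju_j^2/W_i$. This cancellation removes all other emitters, and all the detunings $\delta_k$, from the pair correlation. With Eq. (15),

$$
E_{ij}=\frac{\nu_{ij}u_iu_j}{W_iW_j}\Big[g_ig_j\Gamma_iq_{ij}G_j+R_i\,(p_{ij}\bar q_{ij}G_j+yw_{ij})\Big].
$$

Consequently,

$$
\langle t_it_j\rangle_1=\nu_{ij}u_iu_jW_iW_j\,\frac{\Lambda_{ij}}{\Pi_{ij}},\tag{18}
$$

where

$$
\begin{aligned}
\Pi_{ij}&=W_i^2W_j^2(\Gamma_i+\Gamma_j)=\gamma_iR_iW_j^2+\gamma_jR_jW_i^2,\\
\Lambda_{ij}&=g_ig_j(\Gamma_iq_{ij}G_j+\Gamma_jq_{ji}G_i)+\bar q_{ij}(p_{ij}G_jR_i+p_{ji}G_iR_j)+yG_-w_{ij}.
\end{aligned}\tag{19}
$$

## IV. Emission intensity and the poles of the excitation spectrum

In terms of the Pauli operators, Eq. (5) reads

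$$
\begin{aligned}
I={}&\frac12\sum_iM_{ii}\langle1+Z_i\rangle\\
&+\frac12\sum_{i<j}\Big[\operatorname{Re}M_{ij}\,\langle X_iX_j+Y_iY_j\rangle-\operatorname{Im}M_{ij}\,\langle Y_iX_j-X_iY_j\rangle\Big].
\end{aligned}\tag{20}
$$

Since $b_ib_j=2g_ig_j(u_i-u_j)/G_-$, the zeroth order is a sum of $N$ Lorentzians:

$$
I_0(x)=\frac12\sum_i\frac{a_iG_i}{2x^2+G_i},\qquad a_i=M_{ii}+2\sum_{j\ne i}\frac{g_ig_j\operatorname{Re}M_{ij}}{G_i-G_j}.\tag{21}
$$

At first order, $\langle Y_iY_j\rangle_1$ is given by Eq. (14). For the other means, put

$$
S_i=\frac{xu_i}{\gamma_i}\sum_{j\ne i}\nu_{ij}(2p_{ij}\bar q_{ij}-w_{ij}).
$$

Rotating Eqs. (12), (14), (16) and (18) back to the bare basis gives

$$
\begin{aligned}
\langle Z_i\rangle_1={}&\frac{4xg_i(xQ_i-g_i\delta_i)}{R_i^2}-xS_i,\\
\langle X_i\rangle_1={}&\frac{2(G_i-2y)(xQ_i-g_i\delta_i)}{R_i^2}-g_iS_i,\\
\langle Y_iX_j\rangle_1={}&\frac{2b_j(\gamma_ig_i-xP_i)}{R_i}+\nu_{ij}p_{ij}u_j(2y-G_j),\\
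\langle X_iX_j\rangle_1={}&b_i\langle X_j\rangle_1+b_j\langle X_i\rangle_1+\frac{2x(g_ig_j)^3\Lambda_{ij}}{R_i^2R_j^2\,\Pi_{ij}}\\
&+\frac{\nu_{ij}\,y}{W_i^2W_j^2}\left(yG_iq_{ji}+G_jW_i^2\bar q_{ij}-q_{ij}G_j^2u_j-q_{ji}G_i^2u_i\right).
\end{aligned}\tag{22}
$$

**Result 1.** *For any $N$, any couplings, any phases $\phi_i$ and any detector, and for all but finitely many real $x$,*

$$
I(\varepsilon x,\varepsilon)=I_0(x)+\varepsilon^{-1}I_1(x)+O(\varepsilon^{-2}).
$$

*Here $I_0$ is given by Eq. (21), and $I_1$ is Eq. (20) evaluated with the first-order means (14) and (22).*

Both coefficients are rational in $x$. Apart from possible poles at $y=-G_k/2$ and $y=-G_k$, the function $I_1$ can be singular only at the zeros of the quadratic polynomials $\Pi_{ij}(y)$.

For $G_i>G_j$ we have $\Pi_{ij}(-G_j)<0<\Pi_{ij}(0)$. There are therefore two simple roots,

$$
y_{ij}^-<-G_j<y_{ij}^+<0,\qquad y_{ij}^+y_{ij}^-=\tfrac12G_iG_j.\tag{23}
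$$

None of $R_i,R_j,W_i,W_j$ vanishes at these roots, as substitution into Eq. (19) shows.

At either root $\Gamma_j=-\Gamma_i$. Subtracting $W_j^2\Gamma_i=-\gamma_jR_j$ from $W_i^2\Gamma_i=\gamma_iR_i$ gives $G_-\Gamma_i=\gamma_iR_i+\gamma_jR_j$. Thus, at both roots, $\Lambda_{ij}\operatorname{Re}M_{ij}$ coincides with the linear function

$$
\begin{aligned}
\ell_{ij}(y)=\operatorname{Re}M_{ij}\,\Big\{&\bar q_{ij}\big[p_{ij}G_jR_i+p_{ji}G_iR_j-g_ig_j(\gamma_iR_i+\gamma_jR_j)\big]\\
&+yG_-w_{ij}\Big\}.
\end{aligned}\tag{24}
$$

If no other denominator vanishes there, Eqs. (20) and (22) give

$$
\ell_{ij}(y_{ij}^\pm)=\lim_{x^2\to y_{ij}^\pm}\frac{R_i^2R_j^2\,\Pi_{ij}}{x\,(g_ig_j)^3}\,I_1(x).\tag{25}
$$

Two residues of the spectrum therefore determine the whole function $\ell_{ij}$, which involves the pair $(i,j)$ only.

## V. Recovery of the cluster

### A. Regular clusters

We call a cluster, together with its excitation and detector, *regular* if the following conditions hold.

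1. The $G_i$ are distinct, and so are the $\gamma_iG_i$.
2. The $N(N-1)$ roots $y_{ij}^\pm$ differ from one another and from all $-G_k$ and $-G_k/2$. The only two of them with product $G_iG_j/2$ are $y_{ij}^+$ and $y_{ij}^-$.
3. All $a_i$ and all $\ell_{ij}(y_{ij}^\pm)$ are non-zero.

These conditions are generic among physical clusters. Consider in-phase excitation. Fix the positions, dipole directions and local fields so that $\gamma_{ij}\Omega_{ij}\operatorname{Re}M_{ij}\ne0$ for all $i\ne j$, and vary only the magnitudes $d_i$ of the dipole moments. Then $g_i\propto d_i$, while $\gamma_{ij},\Omega_{ij},M_{ij}\propto d_id_j$. We show that the cluster is regular for almost all $(d_1,\dots,d_N)$.

Condition 1 excludes finitely many hyperplanes. For each ordering of the $G_i$, all the quantities involved are analytic in the moments. It therefore suffices to show that no forbidden equality holds identically.

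Take $G_i>G_j$ and let $d_j\to0$. Equations (19), (23) and (24) give

$$
\begin{aligned}
y_{ij}^-&\simeq-G_i/2,&\ell_{ij}(y_{ij}^-)&\simeq\Omega_{ij}\operatorname{Re}M_{ij}\;\gamma_{ij}G_i^2,\\
y_{ij}^+&\simeq-G_j,&\ell_{ij}(y_{ij}^+)&\simeq\Omega_{ij}\operatorname{Re}M_{ij}\;g_ig_j\gamma_iG_i.
\end{aligned}
$$

Neither residue vanishes identically. Nor does $a_i$, since it has a pole at $G_i=G_j$. This settles condition 3.

For condition 2, note first that $G_kG_l=G_iG_j$ is not an identity for different pairs. Any other forbidden identity would, with the remaining moments fixed, express some root $y_{ij}^\pm$ as a function of $d_i$ times a function of $d_j$. The root is homogeneous in $(d_i,d_j)$, so it would be a pure power law. The limits above would then force $y_{ij}^-\equiv-G_i/2$ or $y_{ij}^+\equiv-G_j$. Neither value is ever a root, which completes the argument.

### B. Inversion for in-phase excitation

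Now $p_{ij}=\gamma_{ij}$, $q_{ij}=\bar q_{ij}=-\Omega_{ij}$ and $w_{ij}=0$. For a regular cluster the inversion has five steps.

*Step 1: number of emitters and Rabi frequencies.* By Eq. (21), the poles of $I_0$ in $y$ are exactly the points $-G_i/2$. They give $N$ and all $g_i$.

*Step 2: relative decay rates.* Discard any poles of $I_1$ at $y=-G_k/2$ or $y=-G_k$. The remaining poles are exactly the $y_{ij}^\pm$, and the product rule (23) assigns them to pairs. At either root,

$$
\frac{\gamma_j}{\gamma_i}=-\frac{R_iW_j^2}{R_jW_i^2}.\tag{26}
$$

*Step 3: couplings.* Find $\ell_{ij}$ from Eq. (25) and write it as $2Ay+g_ig_jB$. With $U=-\Omega_{ij}\operatorname{Re}M_{ij}$, Eq. (24) states that

$$
\begin{aligned}
A&=U\left[\gamma_{ij}G_+-g_ig_j(\gamma_i+\gamma_j)\right],\\
B&=U\left[2\gamma_{ij}g_ig_j-\gamma_iG_i-\gamma_jG_j\right].
\end{aligned}
$$

Condition 3 ensures $U\ne0$, and the unique solution is

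$$
U=\frac{2g_ig_jA-G_+B}{G_-(\gamma_iG_i-\gamma_jG_j)},\qquad\gamma_{ij}=\frac{B/U+\gamma_iG_i+\gamma_jG_j}{2g_ig_j}.\tag{27}
$$

Rescaling all damping rates in Eq. (25) rescales $A$ and $B$ by the same factor and leaves $U$ unchanged. We may therefore express the damping rates in units of the still unknown $\gamma_1$. This yields $U$ and $\gamma_{ij}/\gamma_1$.

So far the detector has been arbitrary. For detectors (T) and (D), the matrix $M$ is now known up to a factor, which is fixed by $2I_0(0)=\sum_iM_{ii}$. Then $\Omega_{ij}=-U/M_{ij}$.

*Step 4: transition frequencies.* Since $M$ is real, $I_1$ depends on the damping rates only through their ratios. We can therefore compute the function $I_1^{(0)}$ obtained by setting all $\delta_k=0$. By Eq. (22), the difference $I_1-I_1^{(0)}$ is linear in the $\delta_k$, and only $\delta_i$ produces a double pole at $R_i=0$. Its coefficient gives

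$$
\delta_i=-\lim_{R_i\to0}\frac{R_i^2\,\big(I_1-I_1^{(0)}\big)}{2xG_ia_i}.\tag{28}
$$

*Step 5: absolute decay rate.* In the expansion of Eq. (7) at large $\Delta$, the coefficient of $\Delta^{-4}$ is

$$
g^T(JMJ+2MJ^2)g-g^T(2M\gamma^2-\gamma M\gamma)g.\tag{29}
$$

The first form is known, and the second is $\gamma_1^2$ times a known number. That number is positive. Indeed, the second form equals $\eta\,g^T\gamma^3g$ for (T) and $\eta\,[2|g|^2|\gamma g|^2-(g^T\gamma g)^2]$ for (D). This fixes $\gamma_1$, and with it $\eta$.

**Result 2.** *For a regular cluster under in-phase excitation, the PLE signal in any open window of frequency and power determines $N$, the $g_i$, the ratios $\gamma_{ij}/\gamma_1$ and the products $\Omega_{ij}\operatorname{Re}M_{ij}$, even if $M$ is unknown. For detector (T) or (D), it determines all of $\omega_i$, $g_i$, $\gamma_{ij}$, $\Omega_{ij}$ and $\eta$. Uniqueness holds among regular clusters of all sizes, up to relabelling of the emitters.*

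The formulas simplify for collinear dipoles in a field of uniform amplitude, as in Ref. [15]. Then $\gamma_i\propto G_i$, and we may normalize $\gamma_i=G_i$ in Eq. (25). The pair polynomial factorizes as $\Pi_{ij}=(2y+G_+)(G_+y+G_iG_j)$, so that $y^-_{ij}=-G_+/2$ and $y^+_{ij}=-G_iG_j/G_+$. With $\ell^\pm=\ell_{ij}(y_{ij}^\pm)$, Eq. (27) becomes

$$
\Omega_{ij}\operatorname{Re}M_{ij}=\frac{\ell^+}{g_ig_jG_-^2},\qquad\frac{\gamma_{ij}}{\sqrt{\gamma_i\gamma_j}}=\frac{2G_iG_j+G_-^2\,\ell^-/\ell^+}{G_i^2+G_j^2}.\tag{30}
$$

One residue gives the dipole-dipole coupling, and the ratio of the two gives the collective damping.

### C. Number of intensity values

Fix $N$, in-phase excitation and one of the detectors (6), and order the emitters by $g_i$. The regular parameters $(J,\gamma,g,\eta)$ form an open semialgebraic set of dimension $r=(N+1)^2$, on which $I$ is rational. We apply a dimension count of the kind used by Sontag [18].

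Fix the true cluster. By Result 2, any other regular cluster gives the same intensity on at most a curve in the $(\Delta,\varepsilon)$ plane. Consider the semialgebraic set of tuples consisting of a false cluster and $n$ points at which it agrees with the true one. Its dimension is at most $r+n$. For $n=r+1$ this is less than $2n$, so its projection onto the space of $n$ points has measure zero.

Conversely, $n<r$ intensity values define a map of rank less than $r$. Its level set through a generic cluster has positive dimension.

**Result 3.** *The intensities at almost any $(N+1)^2+1$ points of the window distinguish a given regular cluster from all other regular clusters of $N$ emitters. Fewer than $(N+1)^2$ values do not determine generic parameters $(J,\gamma,g,\eta)$.*

### D. Running waves at oblique incidence

In-phase excitation can be replaced by two spectra, recorded with detector (T) and with running waves of opposite directions. Suppose that both arrangements are regular and that the $\gamma_iG_i^2$ are distinct. Suppose also that every pair has $\Omega_{ij}\ne0$ and $0<|\phi|<\pi/2$, where $\phi=\phi_j-\phi_i$.

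Put $\gamma_c+i\gamma_s=\gamma_{ij}e^{i\phi}$ and $J_c+iJ_s=-\Omega_{ij}e^{i\phi}$. Equation (24) becomes

$$
\begin{aligned}
\ell_{ij}&=\eta\gamma_c\left[\left(J_c-\gamma_s\frac{G_+}{G_-}\right)F(y)-2y\gamma_s(J_sG_++\gamma_cG_-)\right],\\
F(y)&=\gamma_c(G_jR_i+G_iR_j)-g_ig_j(\gamma_iR_i+\gamma_jR_j).
\end{aligned}\tag{31}
$$

Positivity of the matrix $\gamma$ gives $F(0)<0$. Steps 1 and 2 are unchanged. They provide $\ell_{ij}/\gamma_1$ through Eq. (25), and $I_0(0)$ provides $\eta\gamma_1$.

Reversing the beam changes the signs of $\gamma_s$ and $J_s$, so the odd and even parts of Eq. (31) are known separately. For the odd part, the ratio of slope to intercept is a fractional linear function of $\gamma_c/\gamma_1$. Its determinant is proportional to

$$
\begin{aligned}
&(G_+^2+G_-^2)(\gamma_iG_i+\gamma_jG_j)-2G_+G_iG_j(\gamma_i+\gamma_j)\\
&\qquad=2G_-(\gamma_iG_i^2-\gamma_jG_j^2)\ne0.
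\end{aligned}
$$

This ratio therefore fixes $\gamma_c/\gamma_1$. The odd intercept then gives $\gamma_s$, the even intercept gives $J_c$, and the even slope gives $\gamma_sJ_s/\gamma_1$. The identity $\gamma_c\gamma_sJ_s=\gamma_s^2J_c$ fixes $\gamma_1$, and Eq. (28) gives the $\delta_i$.

The two spectra thus determine all the parameters of Result 2, together with the phase differences.

### E. Positions of the emitters

Let the dipoles be collinear and decay radiatively in a homogeneous medium. Put $z=kr_{ij}$, and let $\theta$ be the angle between the dipoles and $\mathbf r_{ij}$. In terms of spherical Hankel functions of the first kind, the standard couplings [2,15] are

$$
\frac{\gamma_{ij}-i\Omega_{ij}}{\sqrt{\gamma_i\gamma_j}}=\frac{3h_1(z)}{z}-\kappa\,h_2(z),\qquad\kappa=\frac32\sin^2\theta\ge0.\tag{32}
$$

This complex number determines both $z$ and $\kappa$ when $z$ is below the first positive zero $z_*\approx5.76$ of $j_2=\operatorname{Re}h_2$. To prove this, suppose that $(z_1,\kappa_1)$ and $(z_2,\kappa_2)$ give the same value, with $z_1<z_2<z_*$. Since $(h_1/z)'=-h_2/z$,

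$$
\kappa_1h_2(z_1)=\kappa_2h_2(z_2)+\int_{z_1}^{z_2}\frac{3h_2(z)}{z}\,dz.\tag{33}
$$

The Wronskian relation $\operatorname{Im}(h_2'h_2^*)=z^{-2}$ shows that $\arg h_2$ increases strictly. For $z<z_*$ it stays in $(-\pi/2,\pi/2)$.

Multiply Eq. (33) by $h_2^*(z_1)$ and take imaginary parts. The left side is zero and the right side is positive, a contradiction. Hence $z$ is unique, and so is $\kappa$.

We therefore know the axial distance $r_{ij}|\cos\theta|$ and the transverse distance $r_{ij}\sin\theta$ for every pair. Mutual distances determine a set of points on a line, or in a plane, up to an isometry.

**Result 4.** *Suppose that the couplings of such a cluster are recovered as in Sec. V B or V D, and that all separations are known to be below $0.9\lambda$. Then the positions are determined up to a translation, a rotation about the dipole axis, and reflections in planes containing or normal to that axis.*

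## VI. Conclusion

We have solved the cooperative master equation for an arbitrary number of non-identical emitters through first order in the inverse field amplitude. Because the exact PLE signal is rational, this expansion leads to exact conclusions about data taken at finite power. Beyond the numerical two-emitter spectra of Ref. [15] and the approximate two-emitter solutions of Refs. [8,9], we have established the following.

1. The power-broadened line and its leading correction have a closed form for every $N$ and every arrangement of beam and detector, provided the Rabi frequencies are distinct.
2. Each pair produces two poles whose residues are independent of the other emitters. For regular clusters, they lead to an explicit reconstruction of the entire master equation, including the number of emitters.
3. For given $N$, the number of intensity values needed is at most one more than the number of unknown parameters.
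4. For collinear dipoles, the same data determine the three-dimensional arrangement.

These results have definite limits. We have not bounded the sensitivity to noise. The explicit formulas become ill-conditioned as two Rabi frequencies approach each other. For $kr_{ij}\ll1$, separating distance from orientation relies on a correction of order $(kr_{ij})^2$ to $\gamma_{ij}$.

As in Ref. [15], pure dephasing is absent from the model. The inversion also does not cover a single oblique running wave, or detection of Stokes-shifted light alone, as used in Ref. [5]. In the latter case $M$ is diagonal and the pair poles are absent from $I_1$, so the next order of the expansion would be needed.
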